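\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bw}{\bar w}
\newcommand{\ttau}{\tilde\tau}

\title{{\Large Three-Slot Trilinear Form of the Ernst Equations\\
and Multi-Centre Extension of the Nakamura Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Nakamura Conjecture, proved recently, states that the Tomimatsu--Sato (TS) solutions are Toda-molecule Wronskians obeying four bilinear equations. It concerns vacuum fields with two centres of equal multiplicity, and its known trilinear rewriting leaves one of the three slots frozen.

We give a trilinear system in which all three slots are active, and prove that it is locally equivalent to the Ernst equations with any number of Maxwell fields. Its soliton expansion terminates, and the confluent solitons are multi-component Toda molecules. The matrix seed $x+\sigma y$, with $\sigma$ a reflection, extends the Toda description to electrovacuum. It gives, for every even TS index, a rotating solution with an independent magnetic dipole moment.

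In vacuum we extend Nakamura's second-order equations to any number of centres with arbitrary multiplicities. This includes all Kerr--NUT superpositions. For two centres of multiplicities $\delta_1,\delta_2$, the equations keep their original form with the constant $-(\delta_1^2+\delta_2^2)$, and a second pair holds with the operator $D_xD_y$.
\end{abstract}

\section{Introduction}

Stationary axisymmetric vacuum and electrovacuum fields are governed by the Ernst equations \cite{Ernst}. The TS solutions \cite{TS} form a sequence of rational vacuum solutions that begins with the Kerr metric. Nakamura and Ohta found four bilinear equations for them \cite{NO}, and Nakamura conjectured that these are solved by Wronskians of the Toda molecule \cite{Nakamura}. Fukuyama, Kamimura and Yu proved the two first-order equations in general, and the two second-order equations in the absence of rotation \cite{FKY}; see also \cite{FK}.

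Melikyan and Pinzul have now settled the conjecture. They identified the Wronskians with Pfaffians representing the TS solutions \cite{MP1}, and proved all four equations for those Pfaffians \cite{MP2}. They also showed that the four equations force the condition $\mathrm{Re}(\xi_x^*\xi_y)=0$ on the Ernst potential, and they asked whether other Toda seeds produce Ernst solutions.

A separate line of work concerns the $Z_3$-symmetric trilinear operators of \cite{GRH,YTSF}. Fukuyama rewrote the Nakamura equations with these operators, placing the constant $1$ in the third slot \cite{F1}. He asked for a formulation with three active slots that reaches beyond the TS family. The trilinear kernel of \cite{F2} describes only the highest-derivative part of the Ernst equation, and a closed three-slot system is left open in \cite{F3}.

This paper supplies such a system and extends the Nakamura correspondence in two directions. Section 2 proves that the system is equivalent to the Ernst equations, and Section 3 solves it by determinants. Section 4 extends the Toda description to any number of centres and Maxwell fields. Section 5 extends the second-order equations, the difficult half of the conjecture, to any number of vacuum centres. The second-order equations proved in \cite{MP2} are the case of two centres of equal multiplicity.

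Several ingredients are classical. The multi-soliton metrics, their determinant forms, and the TS solutions as their confluent limits are known in vacuum \cite{KN,Yamazaki}, and the solitons are known in electrovacuum \cite{EM}. All the metrics below are solitons or limits of solitons. Section 3 uses the Cauchy-matrix technique, applied to the Ernst equations in \cite{DKM}. Bilinear treatments of the vacuum solitons appear in \cite{Sasa}. To our knowledge, the new results are the trilinear system, the matrix-seed Toda description, and the bilinear equations of Section 5.

\section{Three-Slot Trilinear Form of the Ernst Equations}

In prolate spheroidal coordinates put $L_\pm=(x^2-1)\partial_x\pm(y^2-1)\partial_y$ and $\psi=px-iqy$, with $p^2+q^2=1$. Nakamura's functions are
\begin{equation}
g_n=\det(L_+^iL_-^j\psi)_{i,j=0}^{n-1},\qquad
f_n=\det(L_+^iL_-^j\psi)_{i,j=1}^{n-1}.
\label{gf}
\end{equation}
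They satisfy
\begin{gather}
D_x(g_n\cdot f_n-g_n^*\cdot f_n^*)=0,\qquad
D_y(g_n\cdot f_n+g_n^*\cdot f_n^*)=0,\label{first}\\
F(g_n^*\cdot f_n)=0,\qquad F(g_n^*\cdot g_n+f_n^*\cdot f_n)=0,\label{second}
\end{gather}
where
\begin{equation}
F=(x^2-1)D_x^2+2x\partial_x+(y^2-1)D_y^2+2y\partial_y+c
\label{F}
\end{equation}
and $c=-2n^2$. Ordinary derivatives in a bilinear operator always act on the product.

With $r-1$ Maxwell fields, the Ernst equations for $\xi=(\xi_1,\dots,\xi_r)$ are
\begin{equation}
(1-\langle\xi,\xi^*\rangle)\nabla^2\xi
=-2\langle\nabla\xi,\xi^*\rangle\cdot\nabla\xi .
\label{realErnst}
\end{equation}
Here $\langle\ ,\ \rangle$ is the bilinear sum over components, and $\nabla$ is the axisymmetric gradient in Weyl coordinates $(\rho,z)$. Vacuum is $r=1$ and Einstein--Maxwell theory is $r=2$.

We treat $w=z+i\rho$ and $\bw=z-i\rho$ as independent variables, and replace $-\xi^*$ by an independent vector $\eta$. Put
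\[
d=w-\bw,\qquad A=1+\langle\xi,\eta\rangle,\qquad
\Box=\tfrac14\nabla^2=\partial_w\partial_{\bw}-\frac{\partial_w-\partial_{\bw}}{2d}.
\]
Then (\ref{realErnst}) and its conjugate become
\begin{equation}
\Box\xi=U\xi_{\bw}+V\xi_w,\qquad \Box\eta=U'\eta_{\bw}+V'\eta_w,
\label{Ernst}
\end{equation}
with
\begin{equation}
U=\frac{\langle\xi_w,\eta\rangle}{A},\quad
V=\frac{\langle\xi_{\bw},\eta\rangle}{A},\quad
U'=\frac{\langle\xi,\eta_w\rangle}{A},\quad
V'=\frac{\langle\xi,\eta_{\bw}\rangle}{A}.
\label{UV}
\end{equation}

Let $\omega=e^{2\pi i/3}$. For any variable, the trilinear operators are $T=\partial_1+\omega\partial_2+\omega^2\partial_3$ and $T^*=\partial_1+\omega^2\partial_2+\omega\partial_3$, where the subscript labels the slot. We use the combinations
\begin{align}
D^{12}&=\tfrac13\left[(1-\omega^2)T+(1-\omega)T^*\right]=\partial_1-\partial_2,\\
D^{13}&=\tfrac13\left[(1-\omega)T+(1-\omega^2)T^*\right]=\partial_1-\partial_3,
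\end{align}
and substitute them for the derivatives in $\Box$:
\begin{equation}
\mathcal T=D^{12}_wD^{13}_{\bw}-\frac{D^{12}_w-D^{13}_{\bw}}{2d}.
\end{equation}
The unknowns are two vectors $u=(u_0,\dots,u_r)$, $v=(v_0,\dots,v_r)$ and two scalars $\tau,\ttau$. The trilinear system is
\begin{gather}
\mathcal T(u,\tau,\ttau)=0,\qquad \mathcal T(v,\ttau,\tau)=0,\label{T1}\\
\langle u,v\rangle=\tau\ttau,\qquad
\langle u_w,v\rangle=\tau_w\ttau,\qquad
\langle u_{\bw},v\rangle=\tau\ttau_{\bw}.\label{T2}
\end{gather}
It is invariant under $(u,\tau)\leftrightarrow(v,\ttau)$, as one sees by differentiating the first equation of (\ref{T2}).

\begin{theorem}\label{th1}
Consider holomorphic functions on a polydisc in which $d\neq0$. If $u=u_0(1,\xi)$, $v=v_0(1,\eta)$, $\tau,\ttau$ solve (\ref{T1})--(\ref{T2}) with $u_0v_0\tau\ttau\ne0$, then $(\xi,\eta)$ solves (\ref{Ernst}). Every solution of (\ref{Ernst}) with $A\neq0$ arises in this way.
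\end{theorem}

\begin{proof}
The constraints (\ref{T2}) are equivalent to $u_0v_0A=\tau\ttau$ together with
\begin{equation}
U=\partial_w\log(\tau/u_0),\qquad V=\partial_{\bw}\log(\ttau/u_0).
\label{log}
\end{equation}
With $U,V$ given by (\ref{log}), expansion of $\mathcal T$ gives
\begin{align}
\mathcal T(u_0,\tau,\ttau)&=u_0\tau\ttau\Big[(\log u_0)_{w\bw}+UV+\frac{U-V}{2d}\Big],\label{exp0}\\
\mathcal T(u_0\xi,\tau,\ttau)&=\xi\,\mathcal T(u_0,\tau,\ttau)
+u_0\tau\ttau\big[\Box\xi-U\xi_{\bw}-V\xi_w\big].\label{exp1}
\end{align}
This and the symmetry of the system prove the first assertion.

Conversely, let $(\xi,\eta)$ solve (\ref{Ernst}). Choose $u_0$ by quadratures so that (\ref{exp0}) vanishes. Choose $\tau,\ttau$ from (\ref{log}), and put $v_0=\tau\ttau/(u_0A)$. Then (\ref{T2}) and the equation for $u$ hold. By symmetry, only the equation for $v_0$ remains.

Since $(\log A)_w=U+U'$, we have
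\[
(\log v_0)_{w\bw}=(\log u_0)_{w\bw}+V_w-U'_{\bw}.
\]
Differentiating (\ref{UV}) and using (\ref{Ernst}) gives
\[
V_w-U'_{\bw}=UV+\frac{U-V}{2d}-U'V'-\frac{U'-V'}{2d}.
\]
Hence $(\log v_0)_{w\bw}+U'V'+(U'-V')/2d=0$, which is $\mathcal T(v_0,\ttau,\tau)=0$.
\end{proof}

Equation (\ref{realErnst}) is elliptic where $A\neq0$, so its smooth solutions are analytic there. Theorem \ref{th1} therefore applies locally to all of them, away from the axis.

\section{Trilinear Expansion and Soliton Ansatz}

Choose points $k_1,\dots,k_n$ and $l_1,\dots,l_n$ with $k_i\ne l_j$, and constant vectors $\alpha_i,\beta_j\in\mathbb C^{r+1}$ with components numbered from $0$. At each point fix a branch of
\[
R(k)=\sqrt{(k-w)(k-\bw)}=\sqrt{(k-z)^2+\rho^2}.
\]
For a function $\phi(k)$ define the matrix
\begin{equation}
M[\phi]_{ij}=\frac1{k_i-l_j}\Big[\alpha_i^0\beta_j^0\frac{\phi(k_i)}{\phi(l_j)}
+\sum_{\gamma=1}^r\alpha_i^\gamma\beta_j^\gamma\Big].
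\end{equation}
We need four of these matrices:
\[
M=M[R],\quad \widehat M=M[1/R],\quad M_1=M[R/(k-w)],\quad M_2=M[R/(k-\bw)].
\]
Let $K=\mathrm{diag}(k_i)$ and $\Lambda=\mathrm{diag}(l_j)$. Regard $\alpha^\gamma=(\alpha_i^\gamma)_i$ as a column and $\beta^\gamma=(\beta_j^\gamma)_j$ as a row, and put
\[
\widehat X=R(K)^{-1}\alpha^0,\qquad Y=\beta^0R(\Lambda)^{-1}.
\]
The soliton ansatz is
\begin{equation}
\begin{gathered}
u_0=\det M,\qquad v_0=\det\widehat M,\qquad \tau=\det M_2,\qquad \ttau=\det M_1,\\
\xi_\gamma=-YM^{-1}\alpha^\gamma,\qquad \eta_\gamma=\beta^\gamma\widehat M^{-1}\widehat X .
\end{gathered}
\label{ansatz}
\end{equation}
The components $u_\gamma=u_0\xi_\gamma$ and $v_\gamma=v_0\eta_\gamma$ are bordered determinants.

\begin{theorem}\label{th2}
The functions (\ref{ansatz}) solve (\ref{T1})--(\ref{T2}).
\end{theorem}

\begin{proof}
The assertion is polynomial in $\alpha,\beta$ and continuous in the points. We may therefore assume that all four determinants are nonzero. Put
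\begin{align*}
X_1&=(K-\bw)\widehat X,& X_2&=(K-w)\widehat X,\\
Y_1&=Y(\Lambda-w)^{-1},& Y_2&=Y(\Lambda-\bw)^{-1}.
\end{align*}
The following identities are checked entry by entry:
\begin{gather}
\partial_wM=\tfrac12X_1Y_1,\quad \partial_wY=\tfrac12Y_1,\quad
\partial_{\bw}Y_1=\frac{Y_1-Y_2}{2d},\quad
\partial_{\bw}X_1=\frac{X_2-X_1}{2d},\label{id1}\\
M_1=M-X_1Y=\widehat M+\widehat XY(\Lambda-w),\label{id2}\\
\sum_{\gamma\geq1}\alpha^\gamma\beta^\gamma=(K-w)\widehat M-M_2(\Lambda-w).\label{id3}
\end{gather}
They remain true under the exchange $w\leftrightarrow\bw$, $1\leftrightarrow2$, $d\to-d$. By (\ref{id2}),
\begin{align*}
\theta_1&:=\ttau/u_0=1-YM^{-1}X_1,&
\hat\theta_1&:=\ttau/v_0=1+Y(\Lambda-w)\widehat M^{-1}\widehat X,\\
\theta_2&:=\tau/u_0=1-YM^{-1}X_2,&
\hat\theta_2&:=\tau/v_0=1+Y(\Lambda-\bw)\widehat M^{-1}\widehat X.
\end{align*}
Define $U,V$ by (\ref{log}), and write $\Sigma_{ij}=Y_iM^{-1}X_j$. Differentiation with (\ref{id1}) gives
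\begin{gather}
\partial_w\xi_\gamma=-\tfrac12\theta_1Y_1M^{-1}\alpha^\gamma,\qquad
\partial_{\bw}\xi_\gamma=-\tfrac12\theta_2Y_2M^{-1}\alpha^\gamma,\label{dxi}\\
\theta_2\Big(U-\frac1{2d}\Big)=-\frac{\theta_1}2\Big(\Sigma_{12}+\frac1d\Big),\qquad
\theta_1\Big(V+\frac1{2d}\Big)=-\frac{\theta_2}2\Big(\Sigma_{21}-\frac1d\Big).\label{dth}
\end{gather}
Differentiating the first equation of (\ref{dxi}) once more, we find
\begin{align*}
\partial_w\partial_{\bw}\xi_\gamma
&=\Big(V+\frac1{2d}\Big)\partial_w\xi_\gamma
+\frac{\theta_1}4\Big(\Sigma_{12}+\frac1d\Big)Y_2M^{-1}\alpha^\gamma\\
&=\Big(V+\frac1{2d}\Big)\partial_w\xi_\gamma
+\Big(U-\frac1{2d}\Big)\partial_{\bw}\xi_\gamma .
\end{align*}
Also $(\log u_0)_w=\frac12\Sigma_{11}$, and so, by the product of the two equations (\ref{dth}),
\[
(\log u_0)_{w\bw}=\frac{\Sigma_{12}-\Sigma_{21}}{4d}-\frac{\Sigma_{12}\Sigma_{21}}4
=-UV-\frac{U-V}{2d}.
\]
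Thus (\ref{exp0}) and (\ref{exp1}) vanish, which is the equation for $u$. The exchange $(k,\alpha)\leftrightarrow(l,\beta)$ sends $M[\phi]$ to $-M[1/\phi]^T$, and hence $(u,v,\tau,\ttau)$ to $(-1)^n(v,u,\ttau,\tau)$. This gives the equation for $v$.

For the constraints, insert $M_2=M-X_2Y$ in (\ref{id3}). For any row $Z$ this yields
\[
-\sum_{\gamma\ge1}(ZM^{-1}\alpha^\gamma)\eta_\gamma
=Z(\Lambda-w)\widehat M^{-1}\widehat X-\hat\theta_1ZM^{-1}X_2 .
\]
The choice $Z=Y$ gives $A=\hat\theta_1\theta_2=\hat\theta_2\theta_1$, that is, $u_0v_0A=\tau\ttau$. The choice $Z=Y_1$, together with (\ref{dxi}) and (\ref{dth}), gives
\[
\langle\xi_w,\eta\rangle
=\frac{\theta_1}2\Big[\frac{\hat\theta_2-\hat\theta_1}{d}-\hat\theta_1\Sigma_{12}\Big]
=\frac{A}{2d}+A\Big(U-\frac1{2d}\Big)=AU .
\]
Exchanging $w$ and $\bw$ gives $\langle\xi_{\bw},\eta\rangle=AV$. Hence (\ref{T2}) holds.
\end{proof}

If the components $\alpha^\gamma,\beta^\gamma$ with $\gamma\ge1$ are multiplied by $\varepsilon$, then (\ref{ansatz}) is an expansion about flat space that stops at order $\varepsilon^{2n}$. This is the termination on which Hirota's direct method rests \cite{Hirota}.

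For the Kerr solution, $\tau$ and $\ttau$ equal $p\sqrt{x^2-1}\pm q\sqrt{1-y^2}$, up to factors of the form $\Omega_1(w)\Omega_2(\bw)$. Both slots are therefore active already for one black hole. Such factorizations of the TS metric functions were studied by Perj\'es \cite{Perjes}.

\section{Toda Molecules with Matrix Seeds}

We now let the points merge in blocks. Row block $a$ has a centre $k_a$, a size $n_a$ and a holomorphic vector function $\alpha_a(k)$. Column block $b$ has corresponding data $l_b$, $n'_b$ and $\beta_b(l)$. We require $\sum n_a=\sum n'_b$ and $k_a\neq l_b$. Define
\begin{equation}
\psi_{ab}(k,l)=\frac{\alpha_a^0\beta_b^0R(k)+R(l)\sum_{\gamma\ge1}\alpha_a^\gamma\beta_b^\gamma}{k-l}.
\label{seed}
\end{equation}
At fixed $(\rho,z)$ introduce Toda variables by $k=z+\rho\sinh S$ and $l=z+\rho\sinh S'$. Then $\partial_S=R(k)\partial_k$ and $\partial_{S'}=R(l)\partial_l$. For $0\le i<n_a$ and $0\le j<n_b'$ set
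\begin{equation}
W_{\mathbf n,\mathbf n'}=\det\big(\partial_{S_a}^i\partial_{S'_b}^j\psi_{ab}\big),\qquad
W^\gamma_{\mathbf n,\mathbf n'}=\det\begin{pmatrix}
\partial_{S_a}^i\partial_{S'_b}^j\psi_{ab}&\partial_{S_a}^i\alpha_a^\gamma\\[1mm]
\partial_{S'_b}^j\beta_b^0&0\end{pmatrix}.
\end{equation}
Let $\mathbf e_a$ denote the unit multi-indices, and put $W=0$ if an index is negative.

\begin{theorem}\label{th3}
The block Wronskians satisfy the multi-component Toda molecule equations
\begin{equation}
D_{S_a}D_{S_b'}(W_{\mathbf n,\mathbf n'}\cdot W_{\mathbf n,\mathbf n'})
=2\,W_{\mathbf n+\mathbf e_a,\mathbf n'+\mathbf e_b}W_{\mathbf n-\mathbf e_a,\mathbf n'-\mathbf e_b}.
\label{Toda}
\end{equation}
The vector $u=(W,W^1,\dots,W^r)$, multiplied by a nonzero scalar function, belongs to a solution of (\ref{T1})--(\ref{T2}). In particular $\xi_\gamma=W^\gamma/W$ belongs to a solution of (\ref{Ernst}) wherever $u_0v_0\tau\ttau\neq0$.
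\end{theorem}

\begin{proof}
As in the scalar case \cite{Hirota}, (\ref{Toda}) is Jacobi's identity. It is applied to $W_{\mathbf n+\mathbf e_a,\mathbf n'+\mathbf e_b}$, using the last two rows of block $a$ and the last two columns of block $b$.

For the second assertion, apply Theorem \ref{th2} with $n_a$ distinct points $k_i$ near each $k_a$ and with $\alpha_i=\alpha_a(k_i)$. Treat the columns in the same way. Divide $u,v,\tau,\ttau$ by the product of the Vandermonde determinants of the blocks. The system is homogeneous, so it is still satisfied. The quotients are holomorphic in the points, so it is also satisfied when the points merge.

In this limit the rows and columns of a block become the Taylor coefficients in $k$ and $l$. Multiplying the columns by $R(l)$, and passing from $\partial_k^i,\partial_l^j$ to $\partial_S^i,\partial_{S'}^j$, are triangular operations. They multiply all components of $u$ by one nonzero factor.
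\end{proof}

The direct analogue of Nakamura's construction has all rows at $k=-\kappa$, all columns at $l=\kappa$, and constant vectors. Take the branch of $R$ that is asymptotic to $\sqrt{z^2+\rho^2}$, and put
\[
x=\frac{R(k)+R(l)}{l-k}=\coth\frac{S'-S}2,\qquad
y=\frac{R(k)-R(l)}{l-k}=-\tanh\frac{S+S'}2 .
\]
These are spheroidal coordinates, with $z=\kappa xy$. They are prolate for real $\kappa$ and oblate for imaginary $\kappa$. With $\Gamma=\mathrm{diag}(1,-1,\dots,-1)$ we obtain
\begin{equation}
\partial_S=\tfrac12L_+,\qquad \partial_{S'}=-\tfrac12L_-,\qquad
-2\psi_{ab}=\langle\alpha_a,\beta_b\rangle\,x+\langle\alpha_a,\Gamma\beta_b\rangle\,y .
\label{Lpm}
\end{equation}
The Toda flows thus act on the spacetime coordinates themselves.

Let $H$ be a diagonalizable matrix of order $r+1$ with non-negative integer eigenvalues $n_0,\dots,n_r$. Let the rows $\alpha_a$ and the columns $\beta_a$ be its left and right eigenvectors, with $\alpha_a\beta_b=\delta_{ab}$. The matrix $\sigma_{ab}=\alpha_a\Gamma\beta_b$ satisfies $\sigma^2=1$. Put $e_0=(1,0,\dots,0)$, and define
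\begin{equation}
\begin{gathered}
\mathcal W_{(a,i),(b,j)}=L_+^iL_-^j(x\delta_{ab}+y\sigma_{ab}),\qquad 0\le i<n_a,\quad 0\le j<n_b,\\
\xi_\gamma=2\sum_{a,b}\beta_b^0\,(\mathcal W^{-1})_{(b,0),(a,0)}\,\alpha_a^\gamma ,
\end{gathered}
\label{matrixTS}
\end{equation}
where empty blocks are omitted.

\begin{theorem}\label{th4}
The determinant of $\mathcal W$ is not identically zero. The rational function (\ref{matrixTS}) tends to zero at spatial infinity, and on the axis $y=1$ it is given by
\begin{equation}
(1,\xi)\propto e_0\,\zeta^H,\qquad \zeta=\frac{z+\kappa}{z-\kappa}.
\label{axis}
\end{equation}
It solves the real Ernst equations (\ref{realErnst}) in each of two cases:
\begin{itemize}
\item[(i)] $\kappa$ is real and $H+\Gamma H^\dagger\Gamma$ is a multiple of the identity;
\item[(ii)] $\kappa$ is imaginary and $\Gamma H^\dagger\Gamma=H$.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{Lpm}), formula (\ref{matrixTS}) is the ratio $W^\gamma/W$ of Theorem \ref{th3}. We compute first with distinct points. On the axis, for large $z$, we have $R(k)=z-k$. Hence
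\[
M_1=M_2=C,\qquad M=C-\alpha^0Y,\qquad \widehat M=C+\widehat X\beta^0,\qquad
C_{ij}=\frac{\langle\alpha_i,\beta_j\rangle}{k_i-l_j}.
\]
The formulas for rank-one perturbations give
\[
\frac{u}{\det C}=e_0-\sum_{i,j}\frac{\beta_j^0(C^{-1})_{ji}}{z-l_j}\,\alpha_i,\qquad
\frac{v}{\det C}=e_0^T+\sum_{i,j}\beta_j\,\frac{(C^{-1})_{ji}\alpha_i^0}{z-k_i}.
\]
The matrix $C$ is block diagonal, and each block $C_a$ is a Cauchy matrix. Comparing zeros, poles and values at infinity, we have for each block
\[
1-\sum_{i,j}\frac{(C_a^{-1})_{ji}}{z-l_j}=\prod_i\frac{z-k_i}{z-l_i},\qquad
1+\sum_{i,j}\frac{(C_a^{-1})_{ji}}{z-k_i}=\prod_i\frac{z-l_i}{z-k_i}.
\]
After division by the Vandermonde factors, $\det C_a$ tends to $\pm(2\kappa)^{-n_a^2}$. Up to one nonzero constant, the limiting axis values are therefore
\[
u=e_0\zeta^H,\qquad v=\zeta^{-H}e_0^T,\qquad \tau=\ttau=1.
\]
This proves (\ref{axis}) and shows that none of the four determinants vanishes identically. At spatial infinity $R(k)/R(l)\to1$ and $1/R(l)\to0$, locally uniformly in $k$ and $l$. Hence $\xi\to0$.

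In cases (i) and (ii) the axis values satisfy $v\propto\Gamma u^\dagger$, so $\eta=-\xi^*$ on the axis. Near the axis, $\xi$ and $\eta$ are analytic in $\rho^2$ and $z$. Since $(\partial_\rho^2+\rho^{-1}\partial_\rho)\rho^{2j}=4j^2\rho^{2j-2}$, equation (\ref{Ernst}) determines each Taylor coefficient in $\rho^2$ from the preceding ones. The solutions $(\xi,\eta)$ and $(-\eta^*,-\xi^*)$ have the same axis values, and so they coincide.
\end{proof}

For $r=1$, eigenvalues $(0,n)$ and $\sigma_{11}=-iq/p$, formula (\ref{matrixTS}) is a constant multiple of $f_n/g_n$. For $r\geq2$ it goes beyond the charged TS solutions. The Ehlers--Harrison group acts linearly on $u$, so any transform of a vacuum solution has $u$ in a fixed two-dimensional subspace. In contrast, $e_0\zeta^H$ spans $\mathbb C^{r+1}$ whenever $e_0$ is a cyclic vector of $H$. Case (ii), with $H$ any $U(1,r)$-conjugate of $\mathrm{diag}(n_0,\dots,n_r)$, gives families with $r$ independent integer indices.

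For an Einstein--Maxwell example of case (i), take real $m,\chi,\mu$ with $|\chi|<m$, and put
\begin{equation}
h=\begin{pmatrix}-i(\chi+\nu)&m&0\\ m&i(\chi-\nu)&i\mu\\ 0&i\mu&2i\nu\end{pmatrix}.
\end{equation}
Here $\nu$ is the unique real root of $2\nu(m^2-\chi^2+\nu^2)+(\chi+\nu)\mu^2=0$. Then $\Gamma h^\dagger\Gamma=-h$ and $\mathrm{tr}\,h=\det h=0$. For any positive integer $n$ define $\kappa>0$ by
\[
4n^2\kappa^2=\tfrac12\mathrm{tr}\,h^2=m^2-\chi^2-\mu^2-3\nu^2 .
\]
The right side is positive for small $\mu$. The matrix $H=n+h/(2\kappa)$ has eigenvalues $0,n,2n$, and (\ref{axis}) gives
\begin{equation}
\xi_1=\frac mz+\frac{im\chi}{z^2}+O(z^{-3}),\qquad
\xi_2=\frac{im\mu}{2z^2}+O(z^{-3}).
\end{equation}
The solution has mass $m$, angular momentum $m\chi$, no charge, and magnetic dipole moment $m\mu/2$. For $\mu=0$ it is the TS solution of index $2n$. For $\mu\neq0$ the vector $e_0$ is cyclic, so the solution is not a transform of a vacuum one. Magnetized TS solutions of index $2$ are known \cite{Manko}; formula (\ref{matrixTS}) covers every even index with determinants of order $3n$.

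\section{Nakamura Equations for Any Number of Centres}

We return to vacuum. Choose distinct centres $k_1,\dots,k_N$, nonzero constants $c_a$, and integer multiplicities $\delta_a\geq0$ with $\sum\delta_a=2n$. Form the matrix of order $2n$ with rows
\begin{equation}
(R\partial_k)^i\big(1,k,\dots,k^{2n-m-1},\ c_aR,\ c_aRk,\dots,c_aRk^{m-1}\big)\Big|_{k=k_a},
\qquad 0\le i<\delta_a .
\end{equation}
Let $G_m$ be its determinant divided by $\prod_{a<b}(k_b-k_a)^{\delta_a\delta_b}$, and set
\[
g=G_n,\qquad f=G_{n-1}.
\]
In this section a star denotes the substitution $c_a\to1/c_a$. It is complex conjugation when the $k_a$ are real and $|c_a|=1$.

When all $\delta_a=1$, these are the Kramer--Neugebauer determinants for $n$ Kerr--NUT sources \cite{KN}. Write $R_i=R(k_i)$ and $[I,I']=\prod_{i\in I,\,j\in I'}(k_i-k_j)$. Laplace expansion gives
\begin{equation}
G_m=\sum_{|I|=m}\Theta_I\prod_{i\in I}c_i,\qquad
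\Theta_I=\frac{\prod_{i\in I}R_i}{[I,I^c]} .
\label{Laplace}
\end{equation}
For general multiplicities, let $\delta_a$ points with the same constant $c_a$ merge at $k_a$. Then $G_m$ is the limit of (\ref{Laplace}), multiplied by a constant independent of $m$ and by
\begin{equation}
\Omega=\prod_aR_a^{\mu_a},\qquad \mu_a=\tfrac12\delta_a(\delta_a-1).
\label{gauge}
\end{equation}

These functions belong to the family of Section 3. Split $2n$ simple points into $k_1,\dots,k_n$ and $l_1,\dots,l_n$. Write $\lambda=cR$ at each point, and let $\Psi_{ij}=(\lambda(k_i)-\lambda(l_j))/(k_i-l_j)$. With $\Delta$ the Vandermonde determinant and $\mathbf 1$ a column of ones, we have the classical identities
\begin{equation}
\det\Psi=\pm\Delta(k)\Delta(l)\,G_n,\qquad
\det\begin{pmatrix}\Psi&\mathbf 1\\ \mathbf 1^T&0\end{pmatrix}=\pm\Delta(k)\Delta(l)\,G_{n-1},
\label{Loewner}
\end{equation}
where the signs depend only on $n$.

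To verify them, let $P=\prod_j(k-l_j)$ and $P_j=P/(k-l_j)$. In $G_n$, change to the columns $P_j$ and $(\lambda-\lambda(l_j))P_j$. The rows at the $l_j$ then split off as a diagonal block, and the remaining block is $(P(k_i)\Psi_{ij})$. In $G_{n-1}$, first adjoin the column $\lambda k^{n-1}$ and the row $(0,\dots,0,1)$. Then make the same change, with the column $P$ in addition.

For $\alpha_i=(c_i,1)$ and $\beta_j=(1,-c_j)$, where each $c$ is the constant of the corresponding point, the ansatz (\ref{ansatz}) gives $\xi=-\mathbf 1^T\Psi^{-1}\mathbf 1=\pm f/g$ and $\eta=-\xi^*$. So $f/g$ solves the Ernst equation wherever it is nondegenerate, also in the confluent limit.

The operator that replaces $F$ is
\begin{equation}
\mathcal F=2D_w^2+\frac{\partial_w-\partial_{\bw}}{w-\bw}
-\sum_a\frac{\partial_{k_a}}{w-k_a}
-\sum_{a<b}\frac{\delta_a\delta_b}{(w-k_a)(w-k_b)} .
\label{calF}
\end{equation}
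We write $\bar{\mathcal F}$ for its image under $w\leftrightarrow\bw$. Its form is suggested by the Virasoro Ward identities that underlie bilinear equations for isomonodromic tau functions \cite{BS}, but the proof below is elementary. A derivative with respect to the focal distance already occurs, for the TS case, in \cite{MP2}.

\begin{theorem}\label{th5}
For all centres, multiplicities and constants,
\begin{equation}
\mathcal F(g^*\cdot f)=\mathcal F(g\cdot f^*)=0,\qquad
\mathcal F(g^*\cdot g+f^*\cdot f)=0 .
\label{main}
\end{equation}
The same equations hold with $\bar{\mathcal F}$.
\end{theorem}

The proof reduces to one rational identity. Put $t_j=1/(w-k_j)$ and $\bar t_j=1/(\bw-k_j)$. For finite sets $E\subset J$, let $\epsilon_j=1$ on $E$ and $\epsilon_j=-1$ on $J\setminus E$. Define
\begin{equation}
\Phi_E=\frac12\Big(\sum_{j\in J}\epsilon_jt_j\Big)^2+\frac12\sum_{j\in J}\epsilon_jt_j^2
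=\sum_{j\in E}t_j^2+\sum_{i<j}\epsilon_i\epsilon_jt_it_j .
\label{Phi}
\end{equation}

\begin{lemma}\label{lem}
Let $E$ run over the subsets of size $e$ if $|J|=2e+1$, and over the subsets of sizes $e$ and $e-1$ if $|J|=2e$. Then
\[
Z_J:=\sum_E\frac{\prod_{i\in E}(w-k_i)(\bw-k_i)}{[E,J\setminus E]^2}\,\Phi_E=0 .
\]
\end{lemma}

\begin{proof}
For $|J|\le1$ we have $\Phi_\emptyset=0$. For $|J|=2$, the relation $t_1-t_2=(k_1-k_2)t_1t_2$ gives
\[
Z_J=t_1t_2\Big[1+\frac{\bw-k_1}{k_1-k_2}+\frac{\bw-k_2}{k_2-k_1}\Big]=0 .
\]
Let $|J|\geq3$ and use induction. By the second form of (\ref{Phi}), the function $\mathcal Z=Z_J\prod_{j\in J}(w-k_j)$ is a polynomial in $w$ and $\bw$. It is symmetric in the $k_j$, and its only possible poles are of order at most two, on the hyperplanes $k_i=k_j$.

A pole at $k_1=k_2$ comes from the sets $E$ that contain exactly one of the indices $1,2$. At $k_1=k_2$ these two indices cancel in the first form of (\ref{Phi}). The coefficient of $(k_1-k_2)^{-2}$ in $Z_J$ is therefore
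\[
\frac{2(w-k_1)(\bw-k_1)}{\prod_{j\neq1,2}(k_1-k_j)^2}\;Z_{J\setminus\{1,2\}},
\]
which vanishes by induction. A symmetric function cannot have a simple pole on $k_1=k_2$. Hence $\mathcal Z$ is a polynomial in all the variables.

Each term of $\mathcal Z$ is homogeneous of degree $|J|+2|E|-2-2|E|\,|J\setminus E|$. This equals $-2e(e-1)-1$ if $|J|=2e+1$. It equals $-2(e-1)^2$, for both sizes of $E$, if $|J|=2e$. The degree is negative for $|J|\ge3$, so $\mathcal Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5}]
Suppose first that all $\delta_a=1$, and insert (\ref{Laplace}). A pair of subsets $I,I'$ contributes $\Theta_I\cdot\Theta_{I'}$ with the coefficient $\prod_j c_j^{s_j}$. Here, in terms of indicator functions,
\[
s_j=1_I(j)-1_{I'}(j),\qquad \epsilon_j=1_I(j)+1_{I'}(j)-1,\qquad s_j^2+\epsilon_j^2=1 .
\]
We have
\[
\Theta_I\Theta_{I'}=\pm\prod_jR_j^{1+\epsilon_j}\prod_{i<j}(k_i-k_j)^{s_is_j+\epsilon_i\epsilon_j-1}.
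\]
The parts of $\mathcal F$ act on $\Theta_I\cdot\Theta_{I'}$ as multiplication by rational functions:
\begin{align*}
2D_w^2&\ \to\ \frac12\Big(\sum s_jt_j\Big)^2-\sum(1+\epsilon_j)t_j^2,\\
\frac{\partial_w-\partial_{\bw}}{w-\bw}&\ \to\ -\frac12\sum(1+\epsilon_j)t_j\bar t_j,\\
\sum t_j\partial_{k_j}&\ \to\ -\frac12\sum(1+\epsilon_j)(t_j^2+t_j\bar t_j)
+\sum_{i<j}(s_is_j+\epsilon_i\epsilon_j-1)t_it_j .
\end{align*}
Combining them as in (\ref{calF}), we obtain
\begin{equation}
\mathcal F(\Theta_I\cdot\Theta_{I'})=-\Phi_E\,\Theta_I\Theta_{I'},\qquad
E=I\cap I',\quad J=\{j:s_j=0\}.
\label{eigen}
\end{equation}

Now fix the monomial $\prod c_j^{s_j}$. This fixes $I\setminus I'$, $I'\setminus I$ and $J$, and leaves only $E\subset J$ free. Let $B$ be the complement of $J$. Since $[B,J\setminus E]\,[E,B]=(-1)^{|E||B|}[B,J]$, the product $\Theta_I\Theta_{I'}$ equals a factor independent of $E$ times
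\[
(-1)^{|E||B|}\,\frac{\prod_{i\in E}R_i^2}{[E,J\setminus E]^2}.
\]
In $g\cdot f^*$ we have $|J|=2e+1$ and $|E|=e$, so the sign is constant. In $g\cdot g^*+f\cdot f^*$ we have $|J|=2e$ and $|E|=e$ or $e-1$. There $|B|$ is even, so the sign is positive.

In both cases (\ref{eigen}) shows that the coefficient of the monomial is a multiple of $Z_J$, which vanishes by Lemma \ref{lem}. The operator $\mathcal F$ is symmetric in its two slots, and $c\to1/c$ exchanges $g\cdot f^*$ with $g^*\cdot f$. This proves (\ref{main}) for simple centres.

Next let the points merge in clusters with common constants $c_a$. The functions (\ref{Laplace}) are holomorphic there, being alternating determinants divided by the Vandermonde determinant. In the limit,
\[
\sum_jt_j\partial_{k_j}\to\sum_at_a\partial_{k_a},\qquad
\sum_{i<j}t_it_j\to\sum_{a<b}\delta_a\delta_bt_at_b+\sum_a\mu_at_a^2 .
\]
The limiting functions are constant multiples of $G_m/\Omega$, and they satisfy (\ref{main}) with the operator $\mathcal F-\sum\mu_at_a^2$. Moving $\Omega^{-1}$ out of both slots adds to the first three terms of (\ref{calF}), respectively,
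\[
2\sum\mu_at_a^2,\qquad \sum\mu_at_a\bar t_a,\qquad -\sum\mu_a(t_a^2+t_a\bar t_a).
\]
Their sum cancels $-\sum\mu_at_a^2$, and (\ref{main}) follows. Finally, $G_m$ is symmetric in $w$ and $\bw$, which gives the equations with $\bar{\mathcal F}$.
\end{proof}

For two centres the derivatives $\partial_{k_a}$ can be eliminated.

\begin{corollary}\label{cor}
Let $N=2$, $k_1=-1$, $k_2=1$, $R_1=x+y$ and $R_2=x-y$. Then $g$ and $f$ are polynomials in $x,y$. They satisfy Nakamura's equations (\ref{second}) with
\begin{equation}
c=-(\delta_1^2+\delta_2^2),
\end{equation}
and also
\begin{equation}
D_xD_y(g^*\cdot f)=0,\qquad D_xD_y(g^*\cdot g+f^*\cdot f)=0 .
\label{mixed}
\end{equation}
\end{corollary}

\begin{proof}
The operator $R\partial_k$ sends $k$ to $R$ and $R$ to $k-z$, and $z=xy$. So all the matrix entries are polynomials in $x,y$.

By (\ref{Laplace}) and (\ref{gauge}), $g$ and $f$ are invariant under a common translation of $w,\bw,k_1,k_2$. Both are homogeneous in these variables, of degree $n-n^2+\mu_1+\mu_2=(\delta_1-\delta_2)^2/4$. On a product of two such functions, therefore,
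\[
(w^2-1)\sum_at_a\partial_{k_a}
=\tfrac12(\delta_1-\delta_2)^2-2w\partial_w-(w+\bw)\partial_{\bw}.
\]
It follows that
\[
(w^2-1)\mathcal F=2(w^2-1)D_w^2+2w\partial_w
+\frac{(w^2-1)\partial_w-(\bw^2-1)\partial_{\bw}}{w-\bw}
-\frac{\delta_1^2+\delta_2^2}2 .
\]
Put $x=\cosh\varphi$ and $y=\cos\vartheta$, so that $w=\cosh(\varphi+i\vartheta)$. The first two terms together equal $\frac12(D_\varphi-iD_\vartheta)^2$, and the third equals $\frac12(x\partial_x+y\partial_y)$. Moreover,
\[
D_\varphi^2=(x^2-1)D_x^2+x\partial_x,\quad
D_\vartheta^2=(1-y^2)D_y^2-y\partial_y,\quad
D_\varphi D_\vartheta=-\rho D_xD_y .
\]
Consequently
\begin{equation}
(w^2-1)\mathcal F=\tfrac12F+i\rho D_xD_y,\qquad
(\bw^2-1)\bar{\mathcal F}=\tfrac12F-i\rho D_xD_y .
\end{equation}
Adding and subtracting the equations of Theorem \ref{th5} completes the proof.
\end{proof}

Take $\delta_1=\delta_2=n$, $c_1=-p+iq$ and $c_2=p+iq$. The kernel in (\ref{Loewner}) is then $px-iqy$. By (\ref{Lpm}) and the confluent limit of (\ref{Loewner}),
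\[
g=\pm2^{-n(n-1)}g_n,\qquad f=\pm2^{-n(n-1)}f_n .
\]
Corollary \ref{cor} thus recovers (\ref{second}) with $c=-2n^2$, and shows that the TS polynomials also obey (\ref{mixed}).

Unequal multiplicities lead outside the class described in \cite{MP2}. The simplest case, $(\delta_1,\delta_2)=(2,0)$, has $g=-c_1(1+xy)$ and $f=x+y$. It satisfies (\ref{second}) with $c=-4$, as well as (\ref{mixed}), although $\mathrm{Re}(\xi_x^*\xi_y)\neq0$. So the second-order equations survive in cases where the first-order pair (\ref{first}) fails.

\section{Conclusion}

The Ernst equations, with or without Maxwell fields, are locally equivalent to the trilinear system (\ref{T1})--(\ref{T2}), in which all three slots are active. Its determinant solutions degenerate to multi-component Toda molecules. This answers the question of \cite{F1}. The seeds $x+\sigma y$ give a matrix-valued answer to the question of \cite{MP1} about other seeds.

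In vacuum, Nakamura's second-order equations are the two-centre case of the identity (\ref{main}), which holds for every Kramer--Neugebauer soliton and for its confluent limits with fixed $c_a$. The constant $-2n^2$ comes from the coupling $\delta_a\delta_b$ between the centres in (\ref{calF}).

Two matters are left open. Theorem \ref{th5} is proved only in vacuum, and we do not know its Einstein--Maxwell counterpart. We have also not studied the singularities of the solutions (\ref{matrixTS}), and we do not claim that they describe regular black holes.

\end{document}
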